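\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\proj}{\mathit{sl}_{n+1}}
\newcommand{\gl}{\mathit{gl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\title[Projective symbols at all weights]{Projectively equivariant symbols of multidifferential operators at all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

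\begin{document}
\begin{abstract}
We determine, in every dimension, for every number of arguments and at every order, the exact set of weights for which multidifferential operators on tensor densities over $\R^n$ admit an $\mathit{sl}(n+1,\R)$-equivariant symbol map. If the shift $\delta$ is not of the form $1+\frac{m}{n+1}$ with $m\in\N$, the map exists and is unique, and we give its inverse in closed form. For the other shifts, and at least two arguments, it stops at order $\lceil m/2\rceil$, apart from finitely many weights which we list.

We also decompose the module of operators for all weights, with multiplicities expressed by Kostka numbers, and classify these modules up to isomorphism. The existence criterion remains valid for curved projective structures.
\end{abstract}
\maketitle

\section{Introduction}
Vector fields act in different ways on differential operators between tensor densities and on their symbols. Lecomte and Ovsienko~\cite{lo} found that, over $\R^n$, the two actions can be identified after restriction to the projective algebra $\proj$. For linear operators, the identification is given by an explicit formula~\cite{lo,do}, and the weights for which it fails were analysed by Lecomte~\cite{l1,l2}.

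Boniver~\cite{b} took up the case of bidifferential operators. By comparing the spectra of two Casimir operators, he proved that an equivariant symbol map exists and is unique when the \emph{shift} $\delta$, that is, the weight of the coefficients, avoids a set of rational numbers which he called critical. He examined three of these numbers, those that arise in order two. At the other ones his method does not tell whether a symbol map exists.

The later work on several arguments that we know of is mostly one-dimensional. Bouarroudj~\cite{bo} built the symbol map on the line for generic weights and showed that it can fail to exist. Arnal and Ben Ammar~\cite{ab}, and then Mtaouaa~\cite{mt}, counted the $\mathit{sl}_2$-invariant multidifferential operators for all weights; see~\cite{kp,mu} for two arguments. In higher dimension, linear operators between tensor bundles were quantized, away from coincidences of Casimir eigenvalues, in~\cite{h,mr,cs}. Conley and Grantcharov~\cite{cg} settled the resonant case for linear operators from densities to tensor fields, by means of infinitesimal characters and injective modules.

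This paper solves the problem for operators with any number $p$ of arguments, of any weights $\lambda_1,\dots,\lambda_p$, with values of any weight $\mu$. Put $\delta=\mu-\sum_a\lambda_a$ and
\begin{equation}\label{eq.m}
\begin{gathered}
m_0=(n+1)(\mu-1),\qquad m_a=-(n+1)\lambda_a\quad(1\le a\le p),\\
\bfm=(m_0,\dots,m_p),\qquad m=m_0+\dots+m_p=(n+1)(\delta-1).
\end{gathered}
\end{equation}
We prove that a \emph{unique} symbol map exists on operators of order at most $k$ if and only if $m\notin\N$ or $k\le\lceil m/2\rceil$. Thus the critical values of~\cite{b} for which $m$ is not an integer, such as $m=3/2$ or $m=12/5$, are no obstruction. When $m\in\N$, $k>\lceil m/2\rceil$ and $p\ge2$, a symbol map can exist only if $\bfm$ is, up to order, $(0,\dots,0)$, $(1,0,\dots,0)$ or $(1,1,1)$. Theorem~\ref{thm.main} gives the exact range of $k$ in each case. In particular, \emph{for $n,p\ge2$, there is a symbol map defined at all orders if and only if $m\notin\N$ or $\bfm=0$}.

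When there is no symbol map, we describe what replaces it. The module of operators is always a direct sum of modules of tensor fields and of explicit extensions of one such module by another. We compute the multiplicities (Theorem~\ref{thm.rank}) and deduce the classification of the modules over $\proj$ (Theorem~\ref{thm.iso}). Their classification over the algebra of all vector fields is not considered here.

Two ideas come from earlier work. That the failure of quantization is governed by invariant operators between symbols is a theme of~\cite{l2} and, in conformal geometry, of Michel's paper~\cite{mi}. The splitting into $2^p$ blocks in the proof of Theorem~\ref{thm.rank} is analogous to the one used on the line in~\cite{mt}. Besides classical representation theory, that proof relies on the pure resolutions of Eisenbud, Fl\o ystad and Weyman~\cite{efw}.

Section~\ref{sec.defi} fixes the notation. In Section~\ref{sec.inv}, we write down the equation of equivariance and find the invariant operators between symbols. In Section~\ref{sec.map}, we solve the equation for $m\notin\N$, and then obtain a normal form for $m\in\N$ by removing the poles of the solution. Section~\ref{sec.class} computes the obstruction and contains the classification theorems. Section~\ref{sec.ex} gives examples and the extension to curved manifolds.

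\section{Definitions}\label{sec.defi}
Throughout, $n,p\ge1$, $q=\min(n,p)$, $\N=\{0,1,2,\dots\}$ and $k\in\N\cup\{\infty\}$. The weights are real, and we keep the notation~\eqref{eq.m}.

\subsection{Multidifferential operators}
A density of weight $\lambda_a$ on $\R^n$ is a smooth function on which a vector field acts by $L_Xf=X\cdot f+\lambda_a\dv(X)f$. We denote by $\cM^k=\cM^k_{\lambda,\mu}$ the space of operators
\[
T(f_1,\dots,f_p)=\sum_{|\alpha^1|+\dots+|\alpha^p|\le k}A_{\alpha^1,\dots,\alpha^p}\,\del^{\alpha^1}\!f_1\cdots\del^{\alpha^p}\!f_p
\]
from densities of weights $\lambda_1,\dots,\lambda_p$ to densities of weight $\mu$. The sum is finite and the coefficients are smooth. Vector fields act by
\[
\cL_XT=L_X\circ T-\sum_aT(\dots,L_X\,\cdot\,,\dots).
\]
The algebra $\proj$ is spanned by the affine vector fields and the fields $Y_i=x^i\cE$, where $\cE=\sum_jx^j\del_j$.

\subsection{Symbols and polynomial form}
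Let $W=\bigoplus_dW_d$ be the graded ring of polynomials in the variables $\xi^a_i$, where $1\le a\le p$ and $1\le i\le n$. The algebra $\gl(n)$ acts on it by $e_{ij}=\sum_a\xi^a_i\,\del/\del\xi^a_j$. The space of \emph{symbols} is $\cS^k=C^\infty(\R^n)\otimes W_{\le k}$, with the action
\begin{equation}\label{eq.L}
L_X=\sum_iX^i\del_i-\sum_{i,j}(\del_jX^i)\,e_{ij}+\delta\dv X.
\end{equation}
The word \emph{degree} will refer to the grading of $W$.

Writing $\xi^a_i$ for the derivative $\del_i$ applied to $f_a$, we identify $\cM^k$ and $\cS^k$ as vector spaces. The Leibniz rule gives $\cL_X=L_X$ for affine $X$, and
\[
\cL_{Y_i}=L_{Y_i}-\gamma_i,\qquad
\gamma_i=\sum_a\Big(\sum_j\xi^a_j\frac{\del}{\del\xi^a_j}-m_a\Big)\frac{\del}{\del\xi^a_i}
\]
(see~\cite[Section 3]{b}). With Kronecker's symbol $\delta_{il}$, one has
\begin{equation}\label{eq.gamma}
[\gamma_i,\gamma_j]=0,\qquad[e_{ij},\gamma_l]=-\delta_{il}\gamma_j.
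\end{equation}

A \emph{symbol map} on $\cM^k$ is a linear map $\sigma:\cM^k\to\cS^k$ such that $\sigma\cL_X=L_X\sigma$ for all $X\in\proj$ and $\sigma-1$ strictly lowers the degree. The second condition says that principal symbols are preserved, and it makes $\sigma$ bijective. No continuity or locality is assumed.

\subsection{Young diagrams}
Let $V=\R^n$, with basis $(v_j)$, and $E=\R^p$. For a Young diagram $\nu$ with $|\nu|$ boxes, $V_\nu$ and $E_\nu$ are the corresponding irreducible modules over $\gl(n)$ and $\gl(p)$. The \emph{content} of the box $b$ in row $i$ and column $j$ is $c(b)=j-i$. We recall three classical facts (see~\cite{fh}).

By Cauchy's formula, $W=S(V\otimes E)$ is the direct sum of the spaces $W_\nu=V_\nu\otimes E_\nu$, where $\nu$ has at most $q$ rows. \emph{Unless otherwise stated, diagrams have at most $q$ rows.} We write $\pi_\nu$ for the projection onto $W_\nu$, and $\cS_\nu$ for $C^\infty(\R^n)\otimes V_\nu$ with the action~\eqref{eq.L}. Thus $\cS^k=\bigoplus_{|\nu|\le k}\cS_\nu\otimes E_\nu$.

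By Pieri's rule, $V_\nu$ occurs in $V_\rho\otimes S^rV$ if and only if $\rho\subset\nu$ and $\nu/\rho$ is a \emph{horizontal strip} of $r$ boxes, meaning that no two of them are in the same column. It then occurs once.

Finally, $\sum e_{ij}e_{ji}$ acts on $V_\nu$ by $n|\nu|+2\sum_{b\in\nu}c(b)$. Hence the operator $\Omega=\sum e_{ij}\otimes e_{ji}$ on $V_\rho\otimes V$ satisfies
\begin{equation}\label{eq.Omega}
\Omega\Big(\sum_jw_j\otimes v_j\Big)=\sum_{i,j}e_{ji}w_j\otimes v_i,
\qquad \Omega=c(b)\ \text{ on }V_{\rho\cup b}.
\end{equation}

\section{Invariant operators}\label{sec.inv}
\subsection{The equation of equivariance}
The variables $\eta_1,\dots,\eta_n$ will stand for derivatives of the coefficients of a symbol. We put $D_i=\del/\del\eta_i$ and let $\gl(n)$ act on $\R[\eta]=S(V)$ by the operators $\eta_iD_j$. The notation $e_{ij}$ never includes this action.

\begin{lem}\label{lem.aff}
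A linear map $T:\cS_\nu\to\cS_\rho$ commutes with the affine vector fields if and only if $T(f\otimes v)=F(v)(\del)f$ for a $\gl(n)$-equivariant map $F:V_\nu\to\R[\eta]\otimes V_\rho$. This map, the polynomial form of $T$, is homogeneous of degree $r=|\nu|-|\rho|$ in $\eta$, and vanishes if $r<0$.
\end{lem}
\begin{proof}
Suppose that $T$ commutes with the affine fields. Each matrix entry $\tau$ of $T$ commutes with the $\del_i$ and satisfies $\tau\cE=(\cE+r)\tau$. So the functional $f\mapsto(\tau f)(0)$ vanishes on the image of $\cE-r$. This image contains the homogeneous polynomials of degree other than $r$. It also contains every $f$ whose derivatives of order at most $r$ vanish at $0$, because then
\[
f=(\cE-r)\int_0^1s^{-r-1}f(sx)\,ds
\]
and the integral is a smooth function of $x$. Therefore $(\tau f)(0)$ is a linear combination of the derivatives of order $r$ of $f$ at $0$. The argument applies at any point, with the Euler field centred there. Hence $\tau$ is a homogeneous differential operator of order $r$, and its coefficients are constant since it commutes with the $\del_i$.

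For an operator with constant coefficients, commutation with $L_{x^j\del_i}$ reads $Fe_{ij}=(e_{ij}+\eta_iD_j)F$. This proves both implications.
\end{proof}

\begin{lem}\label{lem.eq}
Let $T:\cS_\nu\to C^\infty(\R^n)\otimes W$ have a $\gl(n)$-equivariant polynomial form $F$, and put $t=|\nu|-1-m$. Then $\cL_XT=TL_X$ for all $X\in\proj$ if and only if
\begin{equation}\label{eq.main}
tD_iF+\sum_je_{ji}D_jF=\gamma_iF\qquad(1\le i\le n).
\end{equation}
Likewise, $L_XT=TL_X$ for all $X\in\proj$ if and only if the left-hand sides vanish.
\end{lem}
\begin{proof}
As $[\del_j,Y_i]$ is linear, the operator $\cL_{Y_i}T-TL_{Y_i}$ commutes with translations. It has constant coefficients, and we may compute it at $x=0$. There, $L_{Y_i}T$ vanishes and $\cL_{Y_i}T$ has polynomial form $-\gamma_iF$. On $\cS_\nu$,
\[
L_{Y_i}=x^i\big(\cE+(n+1)\delta-|\nu|\big)-\sum_jx^je_{ji}.
\]
With $\cE_\eta=\sum\eta_jD_j$, the form of $TL_{Y_i}$ at $0$ is thus
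\[
\big(\cE_\eta+(n+1)\delta-|\nu|\big)D_iF-\sum_jD_j(e_{ji}+\eta_jD_i)F.
\]
Since $\sum_jD_j\eta_j=\cE_\eta+n$, this equals $-tD_iF-\sum_je_{ji}D_jF$.
\end{proof}

\subsection{Critical diagrams}
\begin{defi}
A diagram $\nu$ is \emph{critical} if it has a box $b$ which is the lowest of its column and satisfies $c(b)=m+1-|\nu|$. We then denote by $\nu^\flat$ the diagram obtained by deleting $b$ and the boxes to its right in the same row.
\end{defi}
The box $b$ is unique, since the contents of the lowest boxes increase strictly from one column to the next.

Let $\Pi$ be the set of sequences of integers $\kappa=(\kappa_0\ge\dots\ge\kappa_q\ge0)$ with sum $m$, continued by zeros. It is empty unless $m\in\N$. Put
\[
\kappa^{(i)}=(\kappa_0+1,\dots,\kappa_{i-1}+1,\kappa_{i+1},\kappa_{i+2},\dots),
\qquad|\kappa^{(i)}|=m-\kappa_i+i.
\]

\begin{lem}\label{lem.crit}
The diagrams $\kappa^{(i)}$, for $\kappa\in\Pi$ and $0\le i\le q$, are pairwise distinct. The critical diagrams are exactly those with $i\ge1$, and $(\kappa^{(i)})^\flat=\kappa^{(i-1)}$. There is a critical diagram with at most $k$ boxes if and only if $m\in\N$ and $k>\lceil m/2\rceil$.
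\end{lem}
\begin{proof}
If $\nu=\kappa^{(i)}$, the numbers $m-|\nu|$ and $\nu_l-l$ $(l\ge1)$ are the terms of the strictly decreasing sequence $(\kappa_l-l)_{l\ge0}$, and $m-|\nu|=\kappa_i-i$. So $\nu$ determines $\kappa$ and $i$. If $i\ge1$, the box $(i,\kappa_i+1)$ is the lowest of its column in $\nu$ and has content $m+1-|\nu|$. Hence $\nu$ is critical and $\nu^\flat=\kappa^{(i-1)}$.

Conversely, let $\nu$ be critical, with $b=(i,j)$. Then
\[
\kappa=(\nu_1-1,\dots,\nu_i-1,\,j-1,\,\nu_{i+1},\dots)
\]
is non-increasing, has sum $|\nu|-i+j-1=m$, and $\nu=\kappa^{(i)}$. Finally, the minimum of $m-\kappa_i+i$ for $i\ge1$ is $\lceil m/2\rceil+1$, attained at $i=1$ and $\kappa=(\lceil m/2\rceil,\lfloor m/2\rfloor)$.
\end{proof}

The operators in the next statement are those of the projective Bernstein--Gelfand--Gelfand complexes, which are well known (see~\cite{eg}). We include a short proof by means of Jucys--Murphy operators.

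\begin{prop}\label{prop.bgg}
The space $\Hom_{\proj}(\cS_\nu,\cS_\rho)$ has dimension one if $\rho=\nu$, or if $\nu$ is critical and $\rho=\nu^\flat$. It is zero otherwise. When $\rho=\nu^\flat$, it contains every map that commutes with the affine fields.
\end{prop}
\begin{proof}
By Lemma~\ref{lem.aff}, Schur's lemma and Pieri's rule, we may assume that $\nu/\rho$ is a horizontal strip of $r\ge1$ boxes. Up to a factor, there is then one nonzero equivariant map
\[
F:V_\nu\to V_\rho\otimes S^rV\subset V_\rho\otimes V^{\otimes r}.
\]
Number the factors from $0$ to $r$, let $\Omega_{ls}$ be $\Omega$ acting on the factors $l$ and $s$, and put $J_s=\sum_{l<s}\Omega_{ls}$. By Lemma~\ref{lem.eq} and~\eqref{eq.Omega}, $F$ defines an invariant operator if and only if $J_1F=-tF$.

The module $V_\rho\otimes V^{\otimes r}$ is a sum of irreducible modules indexed by the ways of adding boxes $b_1,\dots,b_r$ to $\rho$ one after the other, and $J_s$ acts on such a summand by $c(b_s)$. Suppose that $J_1F=-tF$. By symmetry, $\Omega_{0s}F=-tF$ for all $s$. For $l\ge1$, $\Omega_{ls}$ is a transposition and fixes $F$. Hence $J_sF=(s-1-t)F$, so the contents of $\nu/\rho$ are $-t,-t+1,\dots,-t+r-1$. In a horizontal strip, the contents of boxes in different rows differ by at least $2$. The strip therefore lies in one row and begins with a box of content $-t$. This means that $\nu$ is critical and $\rho=\nu^\flat$.

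Conversely, if $\rho=\nu^\flat$, the boxes of $\nu/\rho$ can be added in only one order, and $c(b_1)=-t$. So $J_1F=-tF$.
\end{proof}

For each critical $\nu$, we fix a nonzero invariant operator $B_\nu:\cS_\nu\to\cS_{\nu^\flat}$. We denote its polynomial form by $\beta_\nu$ and its order by $r_\nu=|\nu|-|\nu^\flat|$.

\section{Equivariant symbol map for multidifferential operators}\label{sec.map}
Put $N=\sum_i\gamma_i\del_i$. Its polynomial form $\eta\cdot\gamma=\sum_i\eta_i\gamma_i$ is $\gl(n)$-equivariant by~\eqref{eq.gamma}. Hence $\pi_\rho N^r\pi_\nu=0$ unless $\nu/\rho$ is a horizontal strip of $r$ boxes.

\subsection{Symbol map when no diagram is critical}
Let $H(t)$ be the operator which multiplies $W_\nu$ by $h_\nu(t)=\prod_{b\in\nu}(t+c(b))$.

\begin{lem}\label{lem.H}
For all $t$ and $i$, one has $tH(t)\gamma_i+\sum_je_{ji}H(t)\gamma_j=\gamma_iH(t)$.
\end{lem}
\begin{proof}
By~\eqref{eq.gamma}, the map $w\mapsto\sum_j\gamma_jw\otimes v_j$ is equivariant. Let $w\in W_\nu$. Then $\gamma_jw=\sum_b\pi_{\nu\setminus b}\gamma_jw$, where $b$ runs over the removable boxes of $\nu$, and~\eqref{eq.Omega} gives
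\[
\sum_je_{ji}\pi_{\nu\setminus b}\gamma_jw=c(b)\,\pi_{\nu\setminus b}\gamma_iw.
\]
So the left-hand side maps $w$ to $\sum_b(t+c(b))h_{\nu\setminus b}(t)\,\pi_{\nu\setminus b}\gamma_iw=h_\nu(t)\gamma_iw$.
\end{proof}

\begin{thm}\label{thm.formula}
If $m\notin\N$ or $k\le\lceil m/2\rceil$, there is a unique symbol map on $\cM^k$. Its inverse $Q$ is given by
\begin{equation}\label{eq.Q}
Q\,\pi_\nu=\sum_\rho\frac{\pi_\rho\,N^{|\nu|-|\rho|}\,\pi_\nu}
{(|\nu|-|\rho|)!\ \prod_{b\in\nu/\rho}\big(|\nu|-1-m+c(b)\big)},
\end{equation}
where $\rho$ runs over the diagrams such that $\nu/\rho$ is a horizontal strip, possibly empty.
\end{thm}
\begin{proof}
By Lemma~\ref{lem.crit}, no diagram with at most $k$ boxes is critical. Each box of a horizontal strip $\nu/\rho$ is the lowest of its column in $\nu$, so no denominator vanishes. Suppose first that $t=|\nu|-1-m$ is not an integer. On $W_\nu$, the polynomial form of~\eqref{eq.Q} is
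\[
F=h_\nu(t)^{-1}H(t)\exp(\eta\cdot\gamma).
\]
As the $\gamma_j$ commute, $D_j\exp(\eta\cdot\gamma)=\gamma_j\exp(\eta\cdot\gamma)$, and Lemma~\ref{lem.H} shows that $F$ satisfies~\eqref{eq.main}. The remaining values of $t$ follow by continuity, the $\gamma_j$ being kept fixed.

If $\sigma$ is a symbol map, $\sigma Q-1$ is an equivariant endomorphism of $\cS^k$ that strictly lowers the degree. It vanishes by Proposition~\ref{prop.bgg}.
\end{proof}

\subsection{A normal form for all shift values}
At a critical diagram $\nu$, formula~\eqref{eq.Q} may have a pole in $m$. Its leading part is carried by the operator
\[
B=\sum_{\nu\text{ critical}}\frac{\pi_{\nu^\flat}N^{r_\nu}\pi_\nu}{r_\nu!\,(r_\nu-1)!}.
\]
By Pieri's rule, the term of index $\nu$ equals $B_\nu\otimes\omega_\nu$ for a linear map
\[
\omega_\nu:E_\nu\to E_{\nu^\flat},
\]
which we call the \emph{obstruction}. In particular, $B$ commutes with $L_X$ for $X\in\proj$. We set $\omega_\nu=0$ if $\nu$ is not critical.

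\begin{lem}\label{lem.square}
If $\nu$ and $\rho=\nu^\flat$ are critical, then $\nu/\rho^\flat$ is not a horizontal strip, and $\omega_\rho\omega_\nu=0$. Consequently $B\circ f\circ B=0$ for every function $f$.
\end{lem}
\begin{proof}
We have $\nu=\kappa^{(i)}$ with $i\ge2$, and $\nu/\rho^\flat$ has two boxes in column $\kappa_{i-1}+1$. So $\pi_{\rho^\flat}(\eta\cdot\gamma)^{r_\rho+r_\nu}\pi_\nu=0$. Replacing $\eta$ by $\eta+\eta'$ and using the commutativity of the $\gamma_j$, we get
\[
\pi_{\rho^\flat}(\eta'\cdot\gamma)^{r_\rho}(\eta\cdot\gamma)^{r_\nu}\pi_\nu=0.
\]
The kernel of $\pi_{\rho^\flat}(\eta'\cdot\gamma)^{r_\rho}:W\to\R[\eta']\otimes W$ is a $\gl(n)$-submodule, and is thus stable under $\pi_\rho$. We may therefore insert $\pi_\rho$ between the two powers, which gives $\beta_\rho(\eta')\beta_\nu(\eta)\otimes\omega_\rho\omega_\nu=0$. The first factor is a composite of two injective maps, so the second one vanishes.
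\end{proof}

Put $\varphi_X=\dv(X)/(n+1)$. This function is constant if $X$ is affine, and $\varphi_{Y_i}=x^i$.

\begin{thm}\label{thm.normal}
For all weights, there is a linear bijection $Q:\cS^\infty\to\cM^\infty$ such that $Q-1$ strictly lowers the degree and
\begin{equation}\label{eq.normal}
\cL_XQ=Q\big(L_X+[\varphi_X,B]\big)\qquad(X\in\proj).
\end{equation}
\end{thm}
\begin{proof}
By Theorem~\ref{thm.formula}, we may assume that $m\in\N$. Replace $\mu$ by $\mu-\eps/(n+1)$, with $\eps\ne0$ small. The $\gamma_i$ do not change, $m$ becomes $m-\eps$, and $\eps\varphi_X$ is subtracted from both actions. Formula~\eqref{eq.Q} gives an operator $Q_\eps$, rational in $\eps$, such that
\[
(\cL_X-\eps\varphi_X)Q_\eps=Q_\eps(L_X-\eps\varphi_X).
\]
Here and below, $L$, $\cL$, $B$ and the critical diagrams are those of the original weights. Let $R_\eps=Q_\eps(1-B/\eps)$. By Lemma~\ref{lem.square}, the inverse of $1-B/\eps$ is $1+B/\eps$, and
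\[
(1+B/\eps)(L_X-\eps\varphi_X)(1-B/\eps)=L_X-\eps\varphi_X+[\varphi_X,B].
\]
Hence
\begin{equation}\label{eq.R}
(\cL_X-\eps\varphi_X)R_\eps=R_\eps\big(L_X-\eps\varphi_X+[\varphi_X,B]\big).
\end{equation}
It suffices to show that, on each $\cS^k$ with $k$ finite, $R_\eps$ has no pole at $\eps=0$. We can then take $Q=R_0$.

Suppose that there is a pole, and let $T\ne0$ be the coefficient of the most negative power of $\eps$. Then $T$ strictly lowers the degree, and~\eqref{eq.R} gives $\cL_XT=T(L_X+[\varphi_X,B])$. Choose $\nu$ with $T\pi_\nu\ne0$ and $|\nu|$ minimal. As $B$ lowers the degree, $\cL_XT\pi_\nu=T\pi_\nu L_X$. As $\cL_X-L_X$ lowers the degree too, the nonzero component of $T\pi_\nu$ with values of highest degree commutes with $L_X$. By Proposition~\ref{prop.bgg}, $\nu$ is critical and $\pi_{\nu^\flat}T\pi_\nu\ne0$. However,
\[
\pi_{\nu^\flat}R_\eps\pi_\nu=
\Big(\frac{(r_\nu-1)!}{\eps(\eps+1)\cdots(\eps+r_\nu-1)}-\frac1\eps\Big)B\pi_\nu
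\]
is regular at $0$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor.crit}
\begin{enumerate}
\item Let $y\in E_\nu$. There is an equivariant map $\cS_\nu\to\cM^\infty$ of the form $s\mapsto s\otimes y+(\text{terms of lower degree})$ if and only if $\omega_\nu y=0$.
\item A symbol map exists on $\cM^k$ if and only if $\omega_\nu=0$ whenever $|\nu|\le k$. The symbol maps then form an affine space of dimension
\begin{equation}\label{eq.dim}
\sum_{\nu\text{ critical},\ |\nu|\le k}\dim E_\nu\,\dim E_{\nu^\flat}.
\end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
If $\omega_\nu y=0$, the map $s\mapsto Q(s\otimes y)$ is equivariant by~\eqref{eq.normal}. Conversely, let $\nu$ be critical and let $QT$ be a map as in (1). Then $\pi_\nu Ts=s\otimes y$ and
\[
TL_X=(L_X+[\varphi_X,B])T.
\]
So $\pi_{\nu^\flat}T$ commutes with the affine fields, and hence with all of $\proj$ by Proposition~\ref{prop.bgg}. By Lemma~\ref{lem.crit}, $\pi_{\nu^\flat}B=B\pi_\nu$. Applying $\pi_{\nu^\flat}$ to the displayed equation thus leaves $[\varphi_X,B_\nu]\otimes\omega_\nu y=0$. The polynomial form of $[x^i,B_\nu]$ is $-D_i\beta_\nu$, which is nonzero for some $i$. Therefore $\omega_\nu y=0$.

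The criterion in (2) follows from (1) and~\eqref{eq.normal}. If $\sigma$ is one symbol map, the others are the maps $(1+C)\sigma$, where $C$ is an equivariant endomorphism of $\cS^k$ that strictly lowers the degree. Proposition~\ref{prop.bgg} gives~\eqref{eq.dim}.
\end{proof}

For a critical $\nu$, let $\cP_\nu$ be the space $\cS_\nu\oplus\cS_{\nu^\flat}$ with the action
\[
X\cdot(s,s')=\big(L_Xs,\ L_Xs'+[\varphi_X,B_\nu]s\big).
\]
It depends on the weights only through $\delta$. The proof just given shows that this extension of $\cS_\nu$ by $\cS_{\nu^\flat}$ does not split.

\section{Classification}\label{sec.class}
\subsection{Rank of the obstruction}
For $\kappa\in\Pi$, let $K_\kappa(\bfm)$ be the coefficient of $y_0^{m_0}\cdots y_p^{m_p}$ in the Schur polynomial $s_\kappa(y_0,\dots,y_p)$. It is zero if $\bfm\notin\N^{p+1}$. Otherwise it is a Kostka number: it counts the semistandard tableaux of shape $\kappa$ in which each letter $a\in\{0,\dots,p\}$ appears $m_a$ times.

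Let $A=S(E)=\R[u_1,\dots,u_p]$. The following is~\cite[Theorem 3.2]{efw}, with $e_0=\kappa_p$ and $e_j=\kappa_{j-1}-\kappa_j+1$ in the notation of that paper. In this statement, diagrams may have up to $p$ rows.

\begin{prop}[Eisenbud, Fl\o ystad, Weyman]\label{prop.efw}
Any choice of nonzero $A$-linear and $\gl(p)$-equivariant maps makes
\begin{equation}\label{eq.efw}
0\to A\otimes E_{\kappa^{(p)}}\to\dots\to A\otimes E_{\kappa^{(1)}}\to A\otimes E_{\kappa^{(0)}}
\end{equation}
a free resolution of a finite-dimensional graded $A$-module $G_\kappa$. As a $\gl(p)$-module, $G_\kappa$ is the direct sum of the $E_\rho$ with $\kappa_0\ge\rho_1\ge\kappa_1\ge\dots\ge\rho_p\ge\kappa_p$.
\end{prop}

By the branching rule from $\gl(p+1)$ to $\gl(p)$, the subspace of weight $(m_1,\dots,m_p)$ of $G_\kappa$ has dimension $K_\kappa(\bfm)$.

To relate~\eqref{eq.efw} to the obstruction, consider the operator
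\[
\Theta=\sum_{i,a}\eta_iu_a\frac{\del}{\del\xi^a_i}
\]
on $\R[\eta]\otimes A\otimes W$. It commutes with $\gl(n)\oplus\gl(p)$.

\begin{lem}\label{lem.psi}
Let $\nu$ be critical and $r=r_\nu$. The restriction of $\pi_{\nu^\flat}\Theta^r$ to $W_\nu$ equals $\beta_\nu\otimes\psi_\nu$, where $\psi_\nu:E_\nu\to A\otimes E_{\nu^\flat}$ is equivariant and nonzero.
\end{lem}
\begin{proof}
By Pieri's rule, only the nonvanishing needs a proof. Let $d=|\nu|$, and view $W_d$ as the space of invariants of the symmetric group $\mathfrak S_d$ in $V^{\otimes d}\otimes E^{\otimes d}$. By Schur--Weyl duality,
\[
W_\nu=V_\nu\otimes E_\nu\otimes\sum_lg_l\otimes g_l,
\]
where $(g_l)$ is an orthonormal basis of the irreducible $\mathfrak S_d$-module $[\nu]$. Up to a positive factor, $\Theta^r$ symmetrizes the last $r$ factors $V$ and, separately, the last $r$ factors $E$. So $\pi_{\nu^\flat}\Theta^r$ replaces $\sum g_l\otimes g_l$ by a positive multiple of $\sum Pg_l\otimes Pg_l$. Here $P$ is the orthogonal projection of $[\nu]$ onto its isotypic component of type $[\nu^\flat]\otimes(\text{trivial})$ under $\mathfrak S_{d-r}\times\mathfrak S_r$. This component is nonzero by Pieri's rule, and therefore so is $\sum Pg_l\otimes Pg_l$.
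\end{proof}

\begin{thm}\label{thm.rank}
For all weights and all $k$, there is an isomorphism of $\proj$-modules
\begin{equation}\label{eq.dec}
\cM^k\cong\bigoplus_{\nu\text{ critical},\ |\nu|\le k}\cP_\nu^{\oplus\rk\omega_\nu}\ \oplus\ \bigoplus_{|\nu|\le k}\cS_\nu^{\oplus n_\nu},
\end{equation}
where $n_\nu=\dim E_\nu-\rk\omega_\nu-\sum_{\rho^\flat=\nu,\,|\rho|\le k}\rk\omega_\rho$. For $\kappa\in\Pi$ and $1\le i\le q$,
\begin{equation}\label{eq.rank}
\rk\omega_{\kappa^{(i)}}=\sum_{j=0}^{i-1}(-1)^{i-1-j}\dim E_{\kappa^{(j)}}-\binom{p-1}{i-1}K_\kappa(\bfm).
\end{equation}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem.crit} and~\ref{lem.square}, the obstructions form disjoint complexes of vector spaces $\dots\to E_{\kappa^{(1)}}\to E_{\kappa^{(0)}}$. Keep the terms with at most $k$ boxes. Each complex is then a direct sum of complexes of the forms $\R\xrightarrow{1}\R$ and $\R$. With Theorem~\ref{thm.normal}, this gives~\eqref{eq.dec}.

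We now compute the homology of these complexes. Let $O$ be the $A$-module with basis $(z_\alpha)_{\alpha\in\Z^p}$ and action
\[
u_az_\alpha=(\alpha_a-1-m_a)\,z_{\alpha-1_a},
\]
where $1_a$ is the $a$th unit vector. Give $z_\alpha$ the weight $-\alpha$, and give $A$, $W$ and $E_\nu$ their usual $\gl(p)$-weights. Sending a vector $w$ of weight $\alpha$ to $z_\alpha\otimes w$ identifies $W$ with the part of weight zero of $O\otimes W$, and likewise for $E_\nu$. Under this identification, $\Theta$ becomes $\eta\cdot\gamma$.

By Lemma~\ref{lem.psi}, we may take the maps $\psi_{\kappa^{(i)}}$, $1\le i\le q$, as the first $q$ differentials of~\eqref{eq.efw}. Tensor~\eqref{eq.efw} with $O$ over $A$ and keep the part of weight zero. We obtain a complex
\[
0\to E_{\kappa^{(p)}}\to\dots\to E_{\kappa^{(0)}}\to0
\]
whose first $q$ differentials are nonzero multiples of the $\omega_{\kappa^{(i)}}$. Its $j$th homology is the part of weight zero of $\Tor^A_j(O,G_\kappa)$. We claim that this has dimension $\binom pjK_\kappa(\bfm)$.

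If $m_a\notin\Z$ for some $a\ge1$, then $u_a$ is invertible on $O$ and nilpotent on $G_\kappa$. All the $\Tor$ spaces vanish, and so does $K_\kappa(\bfm)$.

Otherwise, $O$ is the direct sum of the submodules $O_I$, for $I\subset\{1,\dots,p\}$, where $O_I$ is spanned by the $z_\alpha$ such that $\alpha_a>m_a$ exactly when $a\in I$. Mapping $z_\alpha$ to a suitable nonzero multiple of $\prod_au_a^{m_a-\alpha_a}$ gives an isomorphism
\[
O_I\cong\bigotimes_{a\in I}\big(\R[u_a,u_a^{-1}]/\R[u_a]\big)\otimes\bigotimes_{a\notin I}\R[u_a]
\]
which raises weights by $(m_1,\dots,m_p)$. Replacing each quotient by the two-term complex $\R[u_a]\to\R[u_a,u_a^{-1}]$, we get a flat resolution. Its term of index $|I|$ is $A$. Its other terms are sums of modules on which some $u_a$ is invertible, so their tensor products with $G_\kappa$ vanish. Thus $\Tor_j^A(O_I,G_\kappa)=0$ for $j\ne|I|$. For $j=|I|$, its part of weight zero is the subspace of weight $(m_1,\dots,m_p)$ of $G_\kappa$. Summing over $I$ proves the claim.

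For $0\le j<q$, we therefore have
\begin{equation}\label{eq.hom}
\dim E_{\kappa^{(j)}}-\rk\omega_{\kappa^{(j)}}-\rk\omega_{\kappa^{(j+1)}}=\binom pjK_\kappa(\bfm),
\end{equation}
with $\omega_{\kappa^{(0)}}=0$. The alternating sum of these equations is~\eqref{eq.rank}, because $\sum_{j<i}(-1)^{i-1-j}\binom pj=\binom{p-1}{i-1}$.
\end{proof}

\subsection{Existence and uniqueness of the symbol map}
\begin{thm}\label{thm.main}
Let $n,p\ge1$ and $k\in\N\cup\{\infty\}$. If $m\notin\N$ or $k\le\lceil m/2\rceil$, there is exactly one symbol map on $\cM^k_{\lambda,\mu}$. If $m\in\N$ and $k>\lceil m/2\rceil$, there is a symbol map if and only if, up to the order of the entries of $\bfm$, one of the following holds:
\begin{enumerate}
\item $p=1$ and $\bfm=(\lceil m/2\rceil,\lfloor m/2\rfloor)$;
\item $p\ge2$ and $\bfm=(0,\dots,0)$;
\item $p\ge2$, $\bfm=(1,0,\dots,0)$, and either $n=1$ or $k\le2$;
\item $p=2$, $\bfm=(1,1,1)$, and either $n=1$ or $k\le4$.
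\end{enumerate}
In these cases, the symbol maps form an affine space of positive dimension, given by~\eqref{eq.dim}.
\end{thm}
\begin{proof}
In view of Theorem~\ref{thm.formula} and Corollary~\ref{cor.crit}, we assume that $m\in\N$ and $k>\lceil m/2\rceil$, and decide when all the $\omega_\nu$ with $|\nu|\le k$ vanish.

Suppose that they do. Let $j=\lfloor m/2\rfloor$ and $\kappa=(m-j,j)$. Then $|\kappa^{(1)}|\le k$, and~\eqref{eq.rank} gives $K_\kappa(\bfm)=\dim S^jE$. In particular $\bfm\in\N^{p+1}$. A tableau counted by $K_\kappa(\bfm)$ is determined by its second row, which is a multiset of $j$ letters from $\{1,\dots,p\}$. There are $\dim S^jE$ such multisets, so all of them occur. The second row $(a,\dots,a)$ shows that $m_a\ge j$ for $a\ge1$. The row $(1,\dots,1)$ lies under $j$ zeros, so $m_0\ge j$ as well. Hence
\[
(p+1)j\le m\le2j+1.
\]
If $p=1$, we are in case (1). If $p\ge2$, then either $j=0$, or $j=1$, $p=2$ and $m=3$. This leaves the values of $\bfm$ listed in (2)--(4). It remains to apply~\eqref{eq.rank} to each of them.

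(1) Here $q=1$, and $\dim E_{\kappa^{(0)}}=K_\kappa(\bfm)=1$ for every $\kappa\in\Pi$. All the ranks vanish.

(2) Here $\kappa=0$, $K_\kappa(\bfm)=1$ and $E_{\kappa^{(i)}}=\Lambda^iE$. All the ranks vanish.

(3) Here $\kappa=(1)$ and $K_\kappa(\bfm)=1$. The obstruction at $\kappa^{(1)}=(2)$ vanishes, and it is the only one if $n=1$. If $n\ge2$, the next one is at $\kappa^{(2)}=(2,1)$, in degree $3$. Its rank is $\binom{p+1}2-1-(p-1)=\binom p2>0$.

(4) For $n\ge2$, the data are as follows.
\[
\begin{array}{c|c|ccc|cc}
\kappa&K_\kappa(\bfm)&\kappa^{(0)}&\kappa^{(1)}&\kappa^{(2)}&\rk\omega_{\kappa^{(1)}}&\rk\omega_{\kappa^{(2)}}\\ \hline
(3)&1&\emptyset&(4)&(4,1)&1-1&5-1-1\\
(2,1)&2&(1)&(3)&(3,2)&2-2&4-2-2\\
(1,1,1)&1&(1,1)&(2,1)&(2,2)&1-1&2-1-1
\end{array}
\]
The only nonzero obstruction is at $(4,1)$, in degree $5$. For $n=1$, the only critical diagrams are $(4)$ and $(3)$, and their obstructions vanish.
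\end{proof}

Case (1) is the linear case treated in~\cite{l1,l2}.

\subsection{Isomorphic modules}
\begin{thm}\label{thm.iso}
Fix $n$, $p$ and $k$. The $\proj$-modules $\cM^k_{\lambda,\mu}$ and $\cM^k_{\lambda',\mu'}$ are isomorphic if and only if $\delta=\delta'$ and
\[
K_\kappa(\bfm)=K_\kappa(\bfm')\quad\text{for all }\kappa\in\Pi\text{ with }m+1-\kappa_1\le k.
\]
If $m\in\N$ and $k>m$, the last condition means that either $\bfm$ and $\bfm'$ both lie outside $\N^{p+1}$, or $\bfm'$ is a permutation of $\bfm$.
\end{thm}
\begin{proof}
The largest eigenvalue of $\cL_\cE$ on the translation invariant elements of $\cM^k$ is $n\delta$. So isomorphic modules have the same shift. By Lemma~\ref{lem.aff}, an isomorphism and its inverse then preserve the filtration by the order, and act on principal symbols through automorphisms of the spaces $E_\nu$. By Corollary~\ref{cor.crit}(1), these automorphisms map the kernels of the obstructions onto each other. The ranks are thus equal for $|\nu|\le k$, and~\eqref{eq.rank} with $i=1$ gives the stated equalities. Conversely, these equalities make all the multiplicities in~\eqref{eq.dec} agree, since $|\kappa^{(i)}|\ge|\kappa^{(1)}|=m+1-\kappa_1$ for $i\ge1$.

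If $k>m$, the condition involves all $\kappa\in\Pi$. The numbers $K_\kappa(\bfm)$ are symmetric in $\bfm$ and vanish outside $\N^{p+1}$. For $\bfm\in\N^{p+1}$, Pieri's rule gives
\[
\sum_{\kappa\in\Pi}K_\kappa(\bfm)\,s_\kappa(1,y)=\prod_{a=0}^p(1+y+\dots+y^{m_a}).
\]
This polynomial is nonzero and determines the $m_a$ up to order. Indeed, unless it equals $1$, the largest order of a root of unity among its zeros is $1+\max_am_a$. One divides by the corresponding factor and repeats.
\end{proof}

\subsection{Equivariant maps}
\begin{cor}\label{cor.hom}
The dimension of $\Hom_{\proj}(\cS_\nu,\cM^\infty)$ is $\dim E_\nu$ if $\nu$ is not critical. If $\nu=\kappa^{(i)}$ with $i\ge1$, it is
\[
\dim E_\nu+\binom p{i-1}K_\kappa(\bfm).
\]
\end{cor}
\begin{proof}
We first show that an equivariant map $(T,T'):\cS_\nu\to\cP_\rho$ has $T=0$. If not, Proposition~\ref{prop.bgg} and the fact that $\cP_\nu$ does not split force $\rho=\nu^\flat$, and we may take $T=B_\nu$. By Lemmas~\ref{lem.aff} and~\ref{lem.square}, both $T'$ and $B_\rho B_\nu$ vanish. Equivariance then gives $B_\rho x^jB_\nu=0$ for all $j$. The functions $f$ with $B_\rho fB_\nu=0$ form a space stable under the vector fields $Y_j$. This space thus contains all polynomials, and hence all smooth functions. Testing on exponentials gives $\beta_\rho(\eta')\beta_\nu(\eta)=0$, which contradicts the injectivity of $\beta_\rho$ and $\beta_\nu$.

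By~\eqref{eq.dec} and Proposition~\ref{prop.bgg}, the dimension is therefore $\dim\ker\omega_\nu$, plus $\dim\ker\omega_{\nu^\flat}$ if $\nu$ is critical. We conclude by~\eqref{eq.hom} with $j=i-1$.
\end{proof}

Integration by parts turns these maps into the invariant differential operators which take $p+1$ densities, of weights $1-\mu,\lambda_1,\dots,\lambda_p$, to covariant tensor fields of type $\nu$ and weight $1-\delta$. Corollary~\ref{cor.hom} thus extends to all dimensions the count obtained on the line in~\cite{ab,mt}.

\section{Examples and extensions}\label{sec.ex}
\subsection{Operators of low order}
Let $p=2$ and $n\ge2$. In order two, Theorem~\ref{thm.main} gives back the results of~\cite[Section 5]{b}. A symbol map exists for $m=0$ only if $\lambda=(0,0)$. It exists for $m=1$ only if $\lambda$ is $(0,0)$, $(\frac{-1}{n+1},0)$ or $(0,\frac{-1}{n+1})$, and never for $m=2$. The theorem adds that none of the maps with $m=1$ extends to order three.

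On the third order symbols of type $(2,1)$, formula~\eqref{eq.Q} reads
\[
Q=1+\frac{\pi_{(2)}N}{1-m}+\frac{\pi_{(1,1)}N}{3-m}+\frac{N^2}{2(1-m)(3-m)}.
\]
The Casimir eigenvalues of $\cS_{(2,1)}$ and $\cS_{(1)}$ are $6-6m$ and $-2m$ in the normalization of~\cite{b}. They agree at $m=3/2$, which is therefore critical in the sense of that paper, but $Q$ has no pole there.

Case (4) of Theorem~\ref{thm.main} corresponds to $\lambda_1=\lambda_2=\frac{-1}{n+1}$ and $\mu=\frac{n+2}{n+1}$. On the line, these operators admit a symbol map at all orders. In higher dimension, they admit one up to order four and no further.

\subsection{Curved projective structures}
Let $n\ge2$. A \emph{natural quantization} of order $k$ assigns to each $n$-manifold with a projective class of torsion-free connections a linear differential operator from symbols of degree at most $k$ to multidifferential operators of order at most $k$. It is required to preserve principal symbols and to commute with local isomorphisms of projective structures. For linear operators, constructions are given in~\cite{h,mr,cs}. The one below uses the projective normal coordinates of Veblen and Thomas~\cite{vt}, whose transformation law we recall in the proof.

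\begin{prop}
A natural quantization of order $k$ exists for the weights $\lambda,\mu$ if and only if $\cM^k_{\lambda,\mu}$ has a symbol map, that is, exactly in the cases of Theorem~\ref{thm.main}.
\end{prop}
\begin{proof}
On flat $\R^n$, a natural quantization commutes with the local flows of $\proj$, so its inverse is a symbol map.

Conversely, let $Q$ be the inverse of a symbol map. By Lemma~\ref{lem.aff}, it is a differential operator in each degree. The stabilizer $P$ of $0$ in $\mathit{PGL}(n+1,\R)$ is generated by $\mathit{GL}(n,\R)$ and the maps $g_\theta(x)=x/(1+\theta(x))$, for $\theta\in V^*$. The operator $Q$ commutes with $\mathit{GL}(n,\R)$, as does any $\gl(n)$-equivariant map between polynomial representations. Near $0$, it commutes with $g_\theta$, the time one flow of $-\theta(x)\cE$.

A projective structure on a manifold $M$ determines a principal $P$-bundle with a Cartan connection $\varpi$ (see~\cite[Section 2]{cs}). For $v\in\R^n$, viewed as a translation, let $\Phi^v_s$ be the flow of $\varpi^{-1}(v)$. For a point $u$ of the bundle over $x\in M$, let $\chi_u(v)$ be the projection of $\Phi^v_1(u)$ to $M$. This defines a chart centred at $x$, and we claim that $\chi_{ug}=\chi_u\circ g$ near $0$ for all $g\in P$.

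For linear $g$, this follows from the equivariance of $\varpi$. For $g=g_\theta$, write
\[
g_\theta\exp(sv)=\exp(s'v)\,g(s),\qquad s'=\frac s{1+s\theta(v)},\quad g(s)\in P.
\]
The curve $\Phi^v_{s'}(u)g(s)$ starts at $ug_\theta$. The value of $\varpi$ on its velocity is the left logarithmic derivative of $\exp(s'v)g(s)$, which is $v$. The curve is therefore $\Phi^v_s(ug_\theta)$, and $s=1$ gives the claim.

For a symbol $S$ on $M$, define $Q_M(S)(f_1,\dots,f_p)$ at $x$ by applying $Q$ in the chart $\chi_u$ and evaluating at the origin. By the claim, the result does not depend on $u$. Choosing $u$ along a local section shows that $Q_M$ is a differential operator with smooth coefficients. It preserves principal symbols because $Q$ does, and it is natural by construction.
\end{proof}

\end{document}
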